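\documentclass[11pt]{article}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathbb A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title{A finite-volume proof of strict convexity\\ for monotone Lipschitz random surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
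\maketitle

\begin{abstract}
Lammers and Tassy proved that monotone Lipschitz random surfaces have a strictly convex surface tension, subject, for integer heights, to a condition on the extremal slopes. We give a short, self-contained proof of their theorem for the same class of potentials, including real heights and interactions of infinite range. It compares two bounds on the probability that two independent samples in a slab differ macroscopically. No large deviations principle, Gibbs property of minimizers, or uniqueness theorem for infinite clusters is needed. The argument also shows that strict convexity is equivalent to the existence of an ergodic minimizer for every allowable slope.
\end{abstract}

\noindent 2020 \emph{Mathematics Subject Classification.} 82B20, 82B41, 60K35.

\noindent\emph{Keywords.} Surface tension, stochastic monotonicity, Lipschitz functions, level sets.

\tableofcontents

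\section{Introduction}

\subsection{Preface}

The large-scale shape of a random function from $\Z^d$ to $\Z$ or $\R$ with bounded increments is governed by its \emph{surface tension} $\sigma$, the least free energy per vertex compatible with a given slope. Under prescribed boundary values, the rescaled function concentrates on the minimizers of $\int\sigma(\nabla f)$. Strict convexity of $\sigma$ turns this statement into a limit shape theorem.

Strict convexity was obtained for domino tilings from an exact formula~\cite{CKP}, and for the Ginzburg--Landau interface from uniform convexity of the potential~\cite{FS}. Sheffield~\cite{S} proved it for convex nearest-neighbor potentials by cluster swapping. In the Lipschitz setting, Lammers and Tassy~\cite{LT} showed that monotonicity in the boundary conditions suffices, even for many-body interactions of infinite range. We know of no other proof in this generality. The recent transport argument of Narayanan and Vu~\cite{NV} concerns hives, where second differences are constrained.

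The proof in~\cite{LT} needs a good deal of theory. It develops a large deviations principle for profiles and local statistics, shows that minimizers of the specific free energy have finite energy, and extends both results to pairs of surfaces. It then constructs a minimizing pair with many infinite level sets, which contradicts the argument of Burton and Keane~\cite{BK}. The purpose of this article is to replace these steps by one estimate in a finite domain.

\subsection{Description of the main results}

Let $U_\Phi$ be the interior of $\{\sigma<\infty\}$. We prove the following statement, made precise in Section~\ref{sec:main}.

\begin{theorem*}
Consider a monotone potential in the class of~\cite{LT}. If a slope in $U_\Phi$ carries an ergodic minimizer, then a supporting hyperplane of $\sigma$ at that slope touches $\sigma$ nowhere else.
\end{theorem*}

The theorem of Lammers and Tassy follows in a few lines. Their extra condition for integer heights says that the contact set of a supporting hyperplane meets $\partial U_\Phi$ in a convex set. A contact set which meets $U_\Phi$ then has an extreme point in $U_\Phi$, and extreme points carry ergodic minimizers.

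\subsection{Ideas and strategy of the proof}

Suppose that $\sigma$ is affine on a segment, and draw independent samples $\phi$ and $\chi$ in a wide, flat slab. The two endpoint slopes can be assembled into a tent or into a valley. The event that $\phi$ is a tent and $\chi$ a valley therefore costs an arbitrarily small multiple of the volume. We show in three steps that it costs at least a fixed multiple.
\begin{enumerate}
\item \emph{Resampling.} Keep $\chi$ fixed. Explore from the boundary until $\phi$ exceeds $\chi$ by a constant, then resample $\phi$ in the unexplored domain with boundary values $\chi$. By monotonicity this loses only a constant in height. A macroscopic deviation thus forces many repetitions, so that many of them advance by a bounded distance only.
\item \emph{Reflection.} Within such a slow step, one reflection produces a thin ridge of $\phi-\chi$ which separates the boundary from a large low cluster.
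\item \emph{Puncturing.} The ridge can be punctured at surface-order many places, each time with uniformly positive probability. Every slow step therefore has a cost of surface order.
\end{enumerate}
Puncturing needs room for a local modification. The room is provided by $\chi$, which is never resampled and looks like the ergodic minimizer on one side of the valley.

Several ingredients are borrowed. The reflection of two independent samples, and the summation over their separating clusters, are due to Lammers and Tassy~\cite[Section~5]{LT}. The random truncation and the tent, which is one period of a washboard, go back to Sheffield~\cite{S} and were adapted to Lipschitz constraints in~\cite{LT}. Induction over outermost level sets was used by Peled~\cite[Section~5.2]{P}. Section~\ref{sec:sfe} follows standard lines~\cite{G,S,LT}. What appears to be new is the resampling against a fixed random surface, the finite-volume bound on a slow step, and the use of the extra condition through extreme points. No lemma of~\cite{LT} is assumed.

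\subsection{Open questions}

We do not remove the extra condition for integer heights. By Theorem~\ref{thm:ergodic}, doing so amounts to showing that every slope in $U_\Phi$ carries an ergodic minimizer. As in~\cite{LT}, the Lipschitz property is essential to the argument.

\section{The class of models under consideration}

The models are those of~\cite[Sections~2 and~3]{LT}.

\subsection{Height functions}

Fix $d\geq2$, a full-rank sublattice $\cL\subset\Z^d$, and $E\in\{\Z,\R\}$ with counting or Lebesgue measure $\lambda$. Let $\Omega:=E^{\Z^d}$. Paths, clusters, the outer vertex boundary $\partial\Lambda$ and the metric $d_1$ refer to the nearest-neighbor lattice. We write $|x|$ for the supremum norm and $\Pi_n:=[0,n)^d\cap\Z^d$. Finite sets $\Lambda_n$ form a \emph{Van Hove sequence} if $|\partial\Lambda_n|/|\Lambda_n|\to0$.

A \emph{quasimetric} is an $\cL$-invariant function $q:\Z^d\times\Z^d\to\R$ which vanishes on the diagonal, satisfies the triangle inequality, and has $q(x,y)+q(y,x)>0$ for $x\neq y$. Fix an $\cL$-invariant edge set $\A$ of bounded degree containing the lattice edges. Fix also a quasimetric $q$, integer-valued if $E=\Z$, which is the largest one with its values on $\A$. Equivalently, $q$ is the path distance generated by these values. The \emph{constraints} are the inequalities
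\[
\phi(y)-\phi(x)\leq q(x,y),\qquad\{x,y\}\in\A .
\]
Call $\phi\in\Omega$ \emph{admissible} if it satisfies all of them, strictly if $E=\R$. For small $\eta>0$, let $q_\eta$ be the largest quasimetric with $q_\eta\leq q-\eta$ on $\A$.

\subsection{Potentials and specifications}

A potential is an $\cL$-invariant family $\Phi=(\Phi_\Gamma)$, indexed by the finite subsets of $\Z^d$, where $\Phi_\Gamma$ is a measurable function of the height differences in $\Gamma$. Put
\[
H_{\Lambda,\Delta}:=\sum\nolimits_{\Gamma\subset\Delta,\ \Gamma\cap\Lambda\neq\varnothing}\Phi_\Gamma,
\qquad H_\Lambda:=H_{\Lambda,\Z^d},\qquad H^0_\Lambda:=H_{\Lambda,\Lambda}.
\]
The class $\mathcal S_\cL+\mathcal W_\cL$ consists of the sums $\Phi=\Psi+\Xi$ with the following properties.
\begin{itemize}
\item[(S)] $\Psi$ is nonnegative and of finite range, and $\Psi_\Gamma(\phi)=\infty$ exactly when $\Gamma$ is an edge of $\A$ on which $\phi$ violates a constraint. If $E=\R$, then for each small $\eta>0$ the sum $\sum_{\Gamma\ni x}\Psi_\Gamma(\phi)$ is bounded over all $x$ and all $\phi$ satisfying the constraints of $q_\eta$ on the edges at $x$.
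\item[(W)] $\|\Xi\|:=\sup_{x,\phi}\sum_{\Gamma\ni x}|\Xi_\Gamma(\phi)|$ is finite, and $e^-(\Lambda_n)=o(|\Lambda_n|)$ along Van Hove sequences. Here $e^-(\Lambda):=\sup_\phi\sum_\Gamma|\Xi_\Gamma(\phi)|$, summed over the $\Gamma$ meeting both $\Lambda$ and $\Lambda^c$.
\end{itemize}
Fix integers $K,R\geq1$ such that $q\leq Kd_1$ and $\Psi$ has range at most $R$. Admissible functions are then $K$-Lipschitz, and edges of $\A$ have length at most $R$.

For $\Lambda$ finite and $\psi$ admissible, $\gamma_\Lambda(\cdot,\psi)$ is the probability measure under which $\phi=\psi$ off $\Lambda$ and $\phi|_\Lambda$ has law $Z_\Lambda(\psi)^{-1}e^{-H_\Lambda}\lambda^\Lambda$. Its samples are almost surely admissible. We write $\gamma^2_{\Lambda,\psi}$ for the law of two independent samples $(\phi,\chi)$.

The potential is \emph{monotone} if $\gamma_\Lambda(\cdot,\psi')$ stochastically dominates $\gamma_\Lambda(\cdot,\psi)$ whenever $\psi\leq\psi'$. We require this for admissible functions only. By Strassen's theorem~\cite{St,KKO}, stochastically ordered measures on $\Omega$ have an ordered coupling. This gives the following property.
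\begin{itemize}
\item[(M)] If $\psi\leq\psi'+t$ off $\Lambda$ with $t\in E$, then samples $\phi$ from $\gamma_\Lambda(\cdot,\psi)$ and $\phi'$ from $\gamma_\Lambda(\cdot,\psi')$ can be coupled so that $\phi\leq\phi'+t$ everywhere.
\end{itemize}
Indeed, one may replace $\psi$ by $\psi\wedge(\psi'+t)$, and $\gamma$ commutes with adding constants.

\subsection{The surface tension}

A \emph{gradient measure} is a law of height functions modulo constants. Let $\lambda^{\Lambda-1}$ be the product measure on $E^\Lambda$ with the height of one vertex set to zero, and let $\rho_\Lambda:=e^{-H^0_\Lambda}\lambda^{\Lambda-1}$. This measure is finite if $\Lambda$ is connected. The \emph{free energy} $\cH_\Lambda(\mu)$ is the relative entropy of the marginal of $\mu$ in $\Lambda$ with respect to $\rho_\Lambda$.

For an $\cL$-invariant gradient measure $\mu$, the \emph{slope} $S(\mu)$ is the linear functional equal to $\mu(\phi(x)-\phi(0))$ at each $x\in\cL$. Define
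\[
\cH(\mu):=\lim_{n\to\infty}n^{-d}\cH_{\Pi_n}(\mu),\qquad
\sigma(s):=\inf\{\cH(\mu):S(\mu)=s\}.
\]
Proposition~\ref{prop:sfe} shows that the limit exists and is affine in $\mu$, so that $\sigma$ is convex. Call $\mu$ a \emph{minimizer} if $\cH(\mu)=\sigma(S(\mu))<\infty$. The interior $U_\Phi$ of $\{\sigma<\infty\}$ is bounded, and we assume that it is nonempty.

\subsection{Results used without proof}

Besides Strassen's theorem, we use Birkhoff's ergodic theorem, the Krein--Milman theorem, and textbook properties of relative entropy. We also use the following fact~\cite[Lemma~2]{T}.
\begin{itemize}
\item[(T)] Let $V\subset\Z^d$ be finite and connected. Its \emph{exterior boundary}, the set of vertices of $\partial V$ joined to infinity by a path avoiding $V$, is connected in the graph with edges $\{x,y\}$, $|x-y|=1$.
\end{itemize}

\section{Main results}\label{sec:main}

The first statement is Theorem~4.12 in the arXiv version of~\cite{LT}.

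\begin{theorem}[strict convexity; Lammers and Tassy]\label{thm:main}
Let $\Phi\in\mathcal S_\cL+\mathcal W_\cL$ be monotone.
\begin{enumerate}
\item If $E=\R$, then $\sigma$ is strictly convex on $U_\Phi$.
\item If $E=\Z$, then the same holds provided that $\{h=\sigma\}\cap\partial U_\Phi$ is convex for every affine $h\leq\sigma$. This is the case in each of the following situations:
\begin{enumerate}
\item $\sigma$ is affine on $\partial U_\Phi$ but not on $\bar U_\Phi$;
\item every segment with endpoints in $\partial U_\Phi$ on which $\sigma$ is affine lies in $\partial U_\Phi$.
\end{enumerate}
\end{enumerate}
\end{theorem}

We deduce it from a statement which has no extra condition.

\begin{theorem}[ergodic minimizers have exposed slopes]\label{thm:ergodic}
Let $\Phi\in\mathcal S_\cL+\mathcal W_\cL$ be monotone, and let $\mu_0$ be an ergodic minimizer of slope $u_0\in U_\Phi$. If $h\leq\sigma$ is affine and $h(u_0)=\sigma(u_0)$, then $\{h=\sigma\}=\{u_0\}$.
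\end{theorem}

Both theorems are proved in Section~\ref{sec:proof}. Monotonicity enters only through Section~\ref{sec:level}.

\section{Analysis of the Lipschitz constraints}

For real heights, the energy is bounded only away from the constraints. The following terminology lets us treat both choices of $E$ together.

\begin{definition}
A \emph{margin} is a number $\eps$ with $\eps=0$ if $E=\Z$ and $0<\eps\leq\frac12$ if $E=\R$. A function has \emph{slack $\eps$ at $x$} if it satisfies the constraints on all edges at $x$ with $q$ replaced by $q-\eps$. An \emph{$\eps$-barrier} is an element of $\Omega$ with slack $5\eps$ everywhere.
\end{definition}

The $\eps$-barriers are closed under maxima, minima, and adding constants from $E$. Note also that $\lambda([0,\eps])>0$ in both cases.

\begin{lemma}\label{lem:slack}
\begin{enumerate}
\item If $\sigma(s)<\infty$, then for some margin $\eps$ there is an $\eps$-barrier $g_s$ such that $g_s-s$ is bounded.
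\item For each margin $\eps$, the sum $\sum_{\Gamma\ni x}\Psi_\Gamma(\phi)$ is bounded over all $x$ and all admissible $\phi$ with slack $\eps$ at $x$.
\item If $E=\R$, then $\{\sigma<\infty\}$ is open.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\mu$ of slope $s$ with $\cH(\mu)<\infty$. Its samples are almost surely admissible. Hence $m(x):=\mu(\phi(x)-\phi(0))$ satisfies the constraints, strictly if $E=\R$, and $m-s$ is $\cL$-periodic. If $E=\Z$, take $g_s:=\lfloor m\rfloor$. The second statement then holds because there are finitely many admissible local patterns.

Let $E=\R$. As $\A$ has finitely many orbits, $m$ has some slack $\eta>0$ everywhere, and we take $g_s:=m$. For $0<t<1$, the quasimetric $(1-t)q(x,y)+t(m(y)-m(x))$ lies between $q-2tKR$ and $q-t\eta$ on $\A$. Thus $q_{t\eta}\geq q-2tKR$ on $\A$, and the second statement follows from~(S) with $t$ small.

For $s'$ near $s$, the function $m+s'-s$ has slack $\eta/2$. Adding independent uniform variables on $[0,\eta/4]$ gives an invariant gradient measure of slope $s'$ with bounded entropy and energy per vertex. Hence $\sigma(s')<\infty$.
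\end{proof}

All local modifications in this article are made through the next lemma.

\begin{lemma}[truncation]\label{lem:trunc}
For each margin $\eps$ there is a constant $C_\eps$ with the following property. Let a connected set $\Delta\subset\Z^d$ be partitioned into a nonempty set $F$ and a finite set $B$. Let $\psi$ be admissible, and let $\beta^-\leq\beta^+$ be $\eps$-barriers, where $\beta^-\equiv-\infty$ is allowed. Suppose that $\beta^-\leq\psi\leq\beta^+$ at every vertex of $F$ with an $\A$-neighbor outside $F$.

Let $X\subset E^B$ consist of the restrictions of admissible functions equal to $\psi$ on $F$, and let $Y:=\{\phi\in X:\beta^--2\eps\leq\phi\leq\beta^++2\eps\text{ on }B\}$. Then, with the values on $F$ given by $\psi$,
\[
\int_Ye^{-H_{B,\Delta}}\,d\lambda^B\geq e^{-C_\eps|B|}\int_Xe^{-H_{B,\Delta}}\,d\lambda^B .
\]
For $\Delta=\Z^d$ this says that $\gamma_B(Y,\psi)\geq e^{-C_\eps|B|}$.
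\end{lemma}

\begin{proof}
Let $\phi$ be admissible and equal to $\psi$ on $F$. Put $J^+:=\{\phi>\beta^++2\eps\}\sm F$ and $J^-:=\{\phi<\beta^--2\eps\}\sm F$. A \emph{truncation} $\phi'$ of $\phi$ is obtained by replacing its values on $J^+$ by any values in $\beta^++[0,\eps]$, and those on $J^-$ by any values in $\beta^--[0,\eps]$.

We claim that $\phi'$ has slack $\eps$ at every vertex of $J^+\cup J^-$. By symmetry, consider $x\in J^+$ and $\{x,y\}\in\A$. Since $\phi'(y)\leq\beta^+(y)+2\eps$, we have
\[
\phi'(y)-\phi'(x)\leq\beta^+(y)+2\eps-\beta^+(x)\leq q(x,y)-\eps .
\]
If $y\in J^+$, the same argument bounds $\phi'(x)-\phi'(y)$. Otherwise $\phi'(y)\geq\phi(y)$ and $\phi'(x)\leq\phi(x)-\eps$, so that $\phi'(x)-\phi'(y)\leq q(y,x)-\eps$. This proves the claim. In particular, $\phi'$ is admissible and $\phi'|_B\in Y$.

Now fix the sets $J^\pm\cap B$, write $J$ for their union, and fix the values on $B\sm J$. Only the part $H_{J,\Delta}$ of the Hamiltonian depends on the values on $J$. The original values on $J$ range over a set of measure at most $(2K+1)^{|J|}$, because $\Delta$ is connected and $J\neq\Delta$. On this set $H_{J,\Delta}\geq-\|\Xi\||J|$. The truncated values fill a cube of measure $\lambda([0,\eps])^{|J|}$, on which $H_{J,\Delta}\leq C|J|$ by Lemma~\ref{lem:slack}. The two integrals over $J$ therefore compare up to a factor $e^{C'|B|}$. Integrate over the values on $B\sm J$, and sum over the at most $3^{|B|}$ choices of $J^\pm\cap B$.
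\end{proof}

\section{Level sets}\label{sec:level}

This section contains the main estimate. Throughout, $\Phi$ is monotone.

\subsection{Statement of the estimate}

Fix $u_0\in U_\Phi$ and $\alpha>0$ such that the $2d$ slopes $u_0\pm\alpha e_j^*$ lie in $U_\Phi$, where $e_j^*(x):=x_j$. For $z\in\Z^d$, define the cone $\kappa_z(y):=\max_s(g_s(y)-g_s(z))$, with $s$ ranging over these slopes. For some margin $\eps$ and constant $C_0$ independent of $z$, this is an $\eps$-barrier with
\begin{equation}\label{eq:cone}
\kappa_z(z)=0,\qquad\kappa_z(y)\geq u_0(y-z)+\alpha|y-z|-C_0 .
\end{equation}
We use three heights:
\[
a:=6K,\qquad b:=(16+2d)K,\qquad w:=b+2K .
\]
Let $L\in\N$, and let $r\geq L\vee R$ be an integer with $\alpha r/2\geq2KL+8K+C_0$.

\begin{definition}
A vertex $z$ is \emph{flexible} for $\chi\in\Omega$ if $\chi(y)-\chi(z)\leq u_0(y-z)+\alpha r/2$ whenever $|y-z|\leq2r$.
\end{definition}

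A \emph{domain} is a finite subset of $\Z^d$ with connected complement. Consider a domain $G$, a connected set $\Lambda\subset G$, and a nonempty family $\cI$ of lattice lines in direction $e_1$. We assume that each line meets $\Lambda$ and that the lines are at distance at least $4r$ from one another.

For $\Lambda\subset D\subset G$ and $i\in\cI$, let $z_i(D)$ be the last vertex outside $D$ which $i$ visits before it first enters $\Lambda$. The \emph{ray} of $i$ is the part of $i$ from $z_i(G)$ up to, but excluding, this first entry.

\begin{theorem}\label{thm:cost}
There is a constant $c>0$, depending only on $\Phi,u_0,\alpha,L,r$, such that the following holds. Let $\psi$ be admissible, and let $k\in\N$ be such that each ray has at most $Lk/8$ vertices. Let $A$ be the event that at most $k|\cI|/8$ vertices on the rays fail to be flexible for $\chi$. Then
\[
\gamma^2_{G,\psi}\bigl(A\cap\{\phi>\chi+kw\text{ on }\Lambda\}\bigr)\leq(2|G|)^ke^{-ck|\cI|}.
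\]
\end{theorem}

\subsection{The cost of a slow step}

Let $\phi$ and $\chi$ be admissible and equal off a domain $D$. Their difference $f:=\phi-\chi$ is $2K$-Lipschitz. For $t>0$, let $W_t$ be the cluster of $\{f<t\}$ containing $D^c$, and let $D_t:=\Z^d\sm(W_t\cup\partial W_t)$. The following properties are immediate.
\begin{itemize}
\item[(E1)] $D_t$ is a domain in $D$ which contains no neighbor of $D^c$.
\item[(E2)] $f\leq t+2K$ off $D_t$, and $f\geq t$ on $\partial D_t$.
\item[(E3)] Changing $f$ on $D_t$ changes neither $W_t$ nor $D_t$.
\end{itemize}
By (E3), a sample from $\gamma_D$, conditioned on $D_t$ and on its values off $D_t$, is a sample from $\gamma_{D_t}$.

Now let $\Lambda\subset D\subset G$. Call the pair $(\phi,\chi)$ \emph{slow in $D$} if $\Lambda\subset D_b$ and if, for at least half of the lines $i\in\cI$,
\begin{equation}\label{eq:slow}
z_i(D)\text{ is flexible for }\chi\qquad\text{and}\qquad|z_i(D_b)-z_i(D)|\leq L .
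\end{equation}

\begin{lemma}\label{lem:slow}
There is a constant $c_0>0$, depending only on $\Phi,u_0,\alpha,L,r$, such that $\gamma^2_{D,\psi}(\text{slow in }D)\leq|G|e^{-c_0|\cI|}$ for every such domain $D$ and every admissible $\psi$.
\end{lemma}

\begin{proof}
Write $z_i:=z_i(D)$, and define
\[
I_i:=z_i+\{0,\dots,L\}e_1,\qquad\kappa^i:=\psi(z_i)-2KL+\kappa_{z_i}.
\]
The \emph{shell} of $i$ is the set $\{y:r<|y-z_i|\leq2r\}$.

\emph{Step 1: reflection.} Condition on $D_a$ and on the values of the pair off $D_a$. Then $\phi$ and $\chi$ are independent samples from $\gamma_{D_a}$, with boundary conditions satisfying $\phi\leq\chi+8K$. Realize them through two independent copies $(\phi,\chi')$ and $(\phi',\chi)$ of the coupling in~(M). The new pair $(\phi',\chi')$ has the same law as $(\phi,\chi)$ and agrees with it off $D_a$. Writing $f':=\phi'-\chi'$, we have everywhere
\begin{equation}\label{eq:reflect}
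\phi'\leq\chi+8K,\qquad\phi\leq\chi'+8K,\qquad\text{and hence}\qquad f'\leq16K-f .
\end{equation}

Suppose that $(\phi,\chi)$ is slow, and let $V$ be the component of $D_b$ containing $\Lambda$. Since $D_b$ is a domain, every $z_i(D_b)$ lies in the exterior boundary of $V$. On this boundary $f\geq b$ by (E2), so that $f'\leq-2dK$. By~(T) and the Lipschitz property, the whole exterior boundary lies in one cluster $\Gamma$ of $\{f'\leq0\}$.

The set $W_a$ is the same for both pairs. It does not contain $z_i(D_b)$, because $f\geq b>a$ there. As $\Gamma$ is a connected subset of $\{f'<a\}$, it must be disjoint from $W_a$. Finally, if $i$ satisfies~\eqref{eq:slow}, then $\phi'\leq\kappa^i$ on its shell, by~\eqref{eq:cone}, \eqref{eq:reflect} and the choice of $r$.

We have shown that $\{f'\leq0\}$ has a cluster $\Gamma\subset D$ with two properties:
\begin{itemize}
\item[(i)] no path in $\{f'<a\}$ joins $\Gamma$ to $D^c$;
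\item[(ii)] at least half of the lines are \emph{ready}, meaning that $I_i$ meets $\Gamma$ and that $\phi'\leq\kappa^i$ on the shell of $i$.
\end{itemize}
It remains to bound the probability of this event, for $(\phi',\chi')$ with law $\gamma^2_{D,\psi}$.

\emph{Step 2: puncturing.} Fix a set $\Gamma\subset D$, and put
\[
B_i:=\{y\in D\sm(\Gamma\cup\partial\Gamma):|y-z_i|\leq r\}.
\]
These sets are disjoint and meet no shell. Condition on $\chi'$ and on the values of $\phi'$ off $\bigcup_iB_i$. This determines whether $\Gamma$ is a cluster of $\{f'\leq0\}$, and which lines are ready. Suppose that $\Gamma$ is such a cluster, so that $f'\leq2K$ on $D^c\cup\Gamma\cup\partial\Gamma$, and let $i$ be ready.

Put $t:=1/(4dKr)$. Let $\tilde\chi:=\chi'$ if $E=\Z$, and $\tilde\chi:=(1-t)\chi'+t(\psi(z_i)+\kappa_{z_i})$ if $E=\R$. This is a $t\eps$-barrier, and $|\tilde\chi-\chi'|\leq1$ within distance $2r$ of $z_i$. Consider the $t\eps$-barrier
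\[
\beta_i:=\kappa^i\vee(\tilde\chi+2K+1).
\]
An $\A$-neighbor of $B_i$ outside $B_i$ lies within distance $2r$ of $z_i$, and belongs to the shell or to $D^c\cup\Gamma\cup\partial\Gamma$. In both cases $\phi'\leq\beta_i$ there. By Lemma~\ref{lem:trunc}, the event $\{\phi'\leq\beta_i+1\text{ on }B_i\}$ has conditional probability at least
\[
\delta:=\exp(-C_{t\eps}(2r+1)^d),
\]
whatever the values of $\phi'$ on the other sets $B_j$.

On $I_i$ we have $\kappa^i\leq\psi(z_i)-KL\leq\chi'$, and thus $\beta_i\leq\chi'+2K+2$. If the event occurs, then $f'\leq2K+3<a$ on all of $I_i$. The segment $I_i$ then joins $z_i\in D^c$ to $\Gamma$, and (i) fails. Consequently
\[
\mathbb P\bigl(\Gamma\text{ is a cluster satisfying (i) and (ii)}\bigr)\leq(1-\delta)^{|\cI|/2}\,\mathbb P(\Gamma\text{ is a cluster}).
\]
Sum over $\Gamma$, and use that $D$ contains at most $|G|$ clusters.
\end{proof}

\subsection{Resampling}

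\begin{proof}[Proof of Theorem~\ref{thm:cost}]
Sample $\chi$ from $\gamma_G(\cdot,\psi)$. Given $\chi$, define a Markov chain of domains with $G^0:=G$. At step $j$, draw a fresh sample $\phi^j$ from $\gamma_{G^j}(\cdot,\chi)$, and let $G^{j+1}$ be the domain $(G^j)_b$ of the pair $(\phi^j,\chi)$.

\emph{A deviation makes the chain survive.} We claim that for every admissible $\chi$ and every initial domain $G$,
\begin{equation}\label{eq:survive}
\gamma_G(\phi>\chi+kw\text{ on }\Lambda,\ \chi)\leq\mathbb P(\Lambda\subset G^k\mid\chi).
\end{equation}
For $k=0$ this is clear, since $\phi=\chi$ off $G$. For $k\geq1$, take $\phi=\phi^0$, and condition on $G^1$ and on the values off $G^1$. These values are at most $\chi+w$ by (E2). By~(M), the conditional probability of the event on the left is at most $\gamma_{G^1}(\phi>\chi+(k-1)w\text{ on }\Lambda,\ \chi)$. The claim follows by induction. It therefore suffices to bound $\mathbb P(A\cap\{\Lambda\subset G^k\})$.

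\emph{Survival forces slow steps.} Suppose that $A$ occurs and that $\Lambda\subset G^k$. By (E1), the vertices $z_i(G^0),\dots,z_i(G^k)$ move strictly forward along the ray of $i$. Among the pairs $(i,j)$ with $0\leq j<k$, at most $k|\cI|/8$ have an advance larger than $L$. At most $k|\cI|/8$ have a starting vertex $z_i(G^j)$ which is not flexible. A step which is not slow accounts for more than $|\cI|/2$ such pairs. Hence at least $k/2$ of the first $k$ steps are slow.

\emph{Many slow steps are unlikely.} Let $\mathcal F_j$ be generated by $G^0,\dots,G^j$ and by the values of $\chi$ off $G^j$. By (E3), the probability given $\chi$ that $G^1,\dots,G^j$ equal prescribed sets depends only on the values of $\chi$ off the last of these sets. Given $\mathcal F_j$, the pair $(\phi^j,\chi)$ therefore has law $\gamma^2_{G^j,\chi}$. By Lemma~\ref{lem:slow}, step $j$ is slow with conditional probability at most $p:=1\wedge|G|e^{-c_0|\cI|}$.

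Whether step $j$ is slow depends only on $G^j$, on $G^{j+1}$, and on the values of $\chi$ within distance $2r$ of $(G^j)^c$. By (E1), this event lies in $\mathcal F_{j+2dr}$. Thus any $m$ given steps in one residue class modulo $2dr$ are all slow with probability at most $p^m$. If $k/2$ steps are slow, then some class contains at least $k/(4dr)$ of them. A union bound over sets of steps gives the bound $2^kp^{k/(4dr)}$, which proves the theorem with $c:=c_0/(4dr)$.
\end{proof}

\section{The specific free energy}\label{sec:sfe}

\subsection{Superadditivity}

\begin{lemma}\label{lem:super}
There is a constant $C$ such that, for any gradient measure $\nu$, any finite connected set $\Lambda$, and any disjoint connected subsets $\Lambda_1,\dots,\Lambda_m$ of $\Lambda$,
\[
\cH_\Lambda(\nu)\geq\sum\nolimits_i\bigl(\cH_{\Lambda_i}(\nu)-e^-(\Lambda_i)-C\bigr)-C\,\bigl|\Lambda\sm\textstyle\bigcup_i\Lambda_i\bigr| .
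\]
\end{lemma}

\begin{proof}
We may assume that the left side is finite, so that the increments along lattice edges in $\Lambda$ lie in $[-K,K]$. Put $N:=|\Lambda\sm\bigcup_i\Lambda_i|$. Extend spanning trees of the $\Lambda_i$ to a spanning tree of $\Lambda$, which takes $N+m-1$ more edges. The increments along this tree are coordinates in which $\lambda^{\Lambda-1}$ is a product measure. Relative entropy with respect to a product measure is superadditive, and each additional edge contributes at least $-\log(2K+1)$. For the energy, $\Psi\geq0$ gives $H^0_\Lambda\geq\sum_i(H^0_{\Lambda_i}-e^-(\Lambda_i))-\|\Xi\|N$.
\end{proof}

Let $\mathbb M:=\{m\in\N:m\Z^d\subset\cL\}$ and $\delta_m:=e^-(\Pi_m)+C=o(m^d)$. Let $\cP$ be the set of $\cL$-invariant, $K$-Lipschitz gradient measures. It is convex and weakly compact, and $S$ is continuous and affine on it. Invariant measures outside $\cP$ have infinite free energy in every large box.

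\begin{proposition}\label{prop:sfe}
For $\mu\in\cP$, the limit defining $\cH(\mu)$ exists, and
\begin{equation}\label{eq:sup}
\cH(\mu)=\sup_{m\in\mathbb M}m^{-d}\bigl(\cH_{\Pi_m}(\mu)-\delta_m\bigr).
\end{equation}
The functional $\cH$ is affine and lower semicontinuous on $\cP$.
\end{proposition}

\begin{proof}
Tile $\Pi_n$ by translates of $\Pi_m$. Lemma~\ref{lem:super} shows that the limit inferior of $n^{-d}\cH_{\Pi_n}(\mu)$ is at least the supremum. The same lemma gives $\cH_{\Pi_n}(\mu)\leq\cH_{\Pi_m}(\mu)+o(n^d)$ for the least $m\in\mathbb M$ with $m\geq n$, which bounds the limit superior. Relative entropy with respect to a finite measure is weakly lower semicontinuous, and so is the supremum~\eqref{eq:sup}. Finally, the relative entropy of a mixture of two measures is within $\log2$ of the corresponding average.
\end{proof}

\subsection{Ergodic minimizers}

\begin{lemma}\label{lem:extreme}
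If $h\leq\sigma$ is affine, then $\{h=\sigma\}$ is compact and convex, and each of its extreme points is the slope of an ergodic minimizer.
\end{lemma}

\begin{proof}
The functional $\cH-h\circ S$ is nonnegative, affine and lower semicontinuous, so its zero set $\mathcal M$ is a compact face of $\cP$. Finite infima in the definition of $\sigma$ are attained by compactness, so $S(\mathcal M)=\{h=\sigma\}$. The fiber of $\mathcal M$ over an extreme point is a nonempty compact face of $\cP$. By the Krein--Milman theorem it contains an extreme point of $\cP$, and such a measure is ergodic.
\end{proof}

\begin{lemma}\label{lem:flat}
If $\mu\in\cP$ is ergodic of slope $s$, then almost surely $\phi(y)-\phi(0)-s(y)=o(|y|)$ as $|y|\to\infty$.
\end{lemma}

\begin{proof}
For $x\in\cL$, Birkhoff's theorem shows that $(\phi(nx)-\phi(0))/n$ converges to a limit of mean $s(x)$. By the Lipschitz property this limit is invariant under all of $\cL$, so it equals $s(x)$. For each $\eta>0$, every $y$ lies within $\eta|y|+O(1)$ of a positive multiple of one of finitely many $x\in\cL$. The Lipschitz property completes the proof.
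\end{proof}

\subsection{Weights of typical events}

\begin{lemma}\label{lem:weights}
Suppose that $\sigma\geq0$. Let $(\Lambda_n)$ be a Van Hove sequence of connected sets of diameter $O(n)$.
\begin{enumerate}
\item The total mass $|\rho_{\Lambda_n}|$ is at most $e^{o(n^d)}$.
\item Let $\mu\in\cP$ with $\cH(\mu)=0$, and let $A_n$ be gradient events in $\Lambda_n$ with $\mu(A_n)\geq\frac12$. Then $\rho_{\Lambda_n}(A_n)\geq e^{-o(n^d)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu_n:=\rho_{\Lambda_n}/|\rho_{\Lambda_n}|$, so that $\cH_{\Lambda_n}(\nu_n)=-\log|\rho_{\Lambda_n}|$. For $m\in\mathbb M$, let $\nu_{n,m}$ be the law of a sample from $\nu_n$, seen in a uniformly chosen $\cL$-translate of $\Pi_m$ inside $\Lambda_n$. Every subsequence has a further subsequence along which $\nu_{n,m}$ converges weakly for all $m$. By the Van Hove property, the limits are the marginals of a single $\nu\in\cP$.

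The $\cL$-translates of $\Pi_m$ split into finitely many tilings of $\Z^d$. Apply Lemma~\ref{lem:super} to each tiling and average. Convexity and lower semicontinuity of relative entropy give, along our subsequence,
\[
\liminf_{n\to\infty}|\Lambda_n|^{-1}\cH_{\Lambda_n}(\nu_n)\geq m^{-d}\bigl(\cH_{\Pi_m}(\nu)-\delta_m\bigr).
\]
The supremum of the right side over $m$ is $\cH(\nu)\geq0$. This proves the first statement.

For the second, place $\Lambda_n$ in an $\cL$-translate of a box $\Pi_{O(n)}$. Fill the rest of the box, up to $o(n^d)$ vertices, with disjoint $\cL$-translates of $\Pi_m$. The free energy of $\mu$ is $o(n^d)$ in the large box and $o(m^d)$ in each small one. Applying Lemma~\ref{lem:super}, and letting first $n$ and then $m$ tend to infinity, we get $\cH_{\Lambda_n}(\mu)\leq o(n^d)$. Relative entropy decreases when restricted to the partition $\{A_n,A_n^c\}$, so
\[
\tfrac12\log\frac{|\rho_{\Lambda_n}|}{\rho_{\Lambda_n}(A_n)}-\log2\leq\cH_{\Lambda_n}(\mu)+\log|\rho_{\Lambda_n}| .
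\]
Thus $-\log\rho_{\Lambda_n}(A_n)\leq2\cH_{\Lambda_n}(\mu)+\log|\rho_{\Lambda_n}|+2\log2\leq o(n^d)$.
\end{proof}

\section{Proof of strict convexity}\label{sec:proof}

Assume the setting of Theorem~\ref{thm:ergodic}, and suppose that $\cZ:=\{h=\sigma\}$ contains more than one slope.

\subsection{The slab}

We may assume that $h=0$. Indeed, write $h(s)=h_0+\sum_jp_js(e_j)$, and subtract $h_0/d+p_j(\phi(x+e_j)-\phi(x))$ from each $\Xi_{\{x,x+e_j\}}$, with the increment clipped to $[-K,K]$. This preserves (W) and replaces $\cH$ by $\cH-h\circ S$. It does not change $\gamma$, because the new terms telescope in $H_\Lambda$.

Lemma~\ref{lem:extreme} provides an ergodic measure $\mu_1$ with $\cH(\mu_1)=0$ and slope $u_1\neq u_0$. This slope may lie in $\partial U_\Phi$. Put
\[
u:=(u_0+u_1)/2\in U_\Phi,\qquad v:=(u_1-u_0)/2 .
\]
After permuting and reflecting coordinates, we have $v(e_1)>0$. Choose $\alpha>0$ such that all slopes $u_0\pm\alpha e_j^*$ and $u\pm\alpha e_j^*$ lie in $U_\Phi$. Let $\eps$ be a margin for which the functions $g_s$ of these slopes and of $u_0,u_1,u$ are $\eps$-barriers. The boundary condition is $\psi:=g_u$.

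Fix an integer $L\geq32w/v(e_1)$. Then fix $r$ as in Section~\ref{sec:level}, so large that
\begin{equation}\label{eq:flexible}
\mu_0(z\text{ is not flexible})\leq1/(8L)\qquad\text{for all }z\in\Z^d .
\end{equation}
This is possible by Lemma~\ref{lem:flat} and invariance. Finally, let $M\geq7\vee(256w/v(e_1))$ be an integer. We let $n\to\infty$ with $M$ fixed. The constants $c,c',C$ below do not depend on $M$ or $n$, while the terms $o(\cdot)$ and $O(\cdot)$ may depend on $M$.

Write $\ell(x):=\alpha\max_{j\geq2}|x_j|$, and define the slab, its bulk, and its middle layer by
\begin{align*}
G&:=\{x\in\Z^d:|v(x)|<(M+2)n,\ \ell(x)<(M^2+1)n\},\\
F&:=\{x\in\Z^d:4n\leq|v(x)|\leq(M-2)n,\ \ell(x)\leq(M^2-M)n\},\\
\Lambda&:=\{x\in\Z^d:|v(x)|\leq n/2,\ \ell(x)\leq(M^2-M)n\}.
\end{align*}
Let $G_-:=G\cap\{v<0\}$, $G_+:=G\sm G_-$, and $F_\pm:=F\cap G_\pm$. For large $n$, the sets $G$, $G_\pm$ and $\Lambda$ are connected, $G$ is a domain, and $|G\sm F|\leq CM^{2d-2}n^d$.

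Let $\cI$ consist of the lines in direction $e_1$ through the points $y\in\{0\}\times4r\Z^{d-1}$ with $\ell(y)\leq M^2n/2$. Put $k:=\lfloor Mn/w\rfloor$. For large $n$ we have $k\geq Mn/(2w)$, and each ray has at most $2Mn/v(e_1)\leq Lk/8$ vertices. Moreover
\begin{equation}\label{eq:count}
k|\cI|\geq c'M^{2d-1}n^d .
\end{equation}
Let $A$ be the event in Theorem~\ref{thm:cost}.

\subsection{Tents and valleys}

\begin{proposition}\label{prop:tent}
Under $\gamma_G(\cdot,\psi)$, each of the events
\[
\{\phi\geq\psi+(M-2)n-1\text{ on }\Lambda\}\qquad\text{and}\qquad A\cap\{\chi\leq\psi-(M-2)n+1\text{ on }\Lambda\}
\]
has probability at least $\exp(-C_\eps|G\sm F|-o(n^d))$.
\end{proposition}

\begin{proof}
We have $H_G\geq H_G^0-e^-(G)$, and the height of a vertex next to $G^c$ is determined up to $K$. Lemma~\ref{lem:weights} thus gives $Z_G(\psi)\leq(2K+1)e^{e^-(G)}|\rho_G|\leq e^{o(n^d)}$. It suffices to bound the unnormalized weights from below.

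\emph{The tent.} Let $s$ range over the slopes $u\pm\alpha e_j^*$ with $j\geq2$, and define $\eps$-barriers $\beta^-\leq\beta^+$ by
\[
\beta^\pm:=\psi\vee\min\bigl\{(g_{u_0}\wedge g_{u_1})+(M\pm1)n,\ \ \psi+(M-2)n,\ \ \min\nolimits_sg_s+M^2n\bigr\}.
\]
Up to bounded errors, the three entries of the minimum exceed $u$ by $(M\pm1)n-|v|$, by $(M-2)n$, and by $M^2n-\ell$. For large $n$ it follows that:
\begin{itemize}
\item $\beta^-=\beta^+=\psi$ off $G$;
\item $\beta^-=\beta^+$ on $\{|v|\leq n/2\}$, and both equal $\psi+(M-2)n$ on $\Lambda$;
\item $\beta^\pm=u-|v|+(M\pm1)n+O(1)$ on $F$.
\end{itemize}
Note that $u-|v|$ equals $u_1$ on $G_-$ and $u_0$ on $G_+$.

Let $X_-$ be the set of restrictions to $G_-$ of admissible functions with $|\phi-u_1-Mn|\leq n/2$ on $F_-$. By Lemma~\ref{lem:flat}, with $\mu_1$-probability tending to one, $\phi-u_1$ oscillates by at most $n/2$ on $F_-$. In that case, the constants whose addition moves $\phi$ into $X_-$ have $\lambda$-measure at least one. Lemma~\ref{lem:weights} therefore gives
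\[
\int_{X_-}e^{-H^0_{G_-}}\,d\lambda^{G_-}\geq e^{-o(n^d)}.
\]
Functions in $X_-$ lie between the barriers on $F_-$. Apply Lemma~\ref{lem:trunc} with $\Delta=G_-$ and $B=G_-\sm F_-$, for each fixed restriction to $F_-$. The set $Y_-\subset X_-$ of functions lying between $\beta^--2\eps$ and $\beta^++2\eps$ on all of $G_-$ then has weight at least $\exp(-C_\eps|G_-\sm F_-|-o(n^d))$. Define $Y_+$ on $G_+$ in the same way, using $\mu_0$.

Join an element of $Y_-$, an element of $Y_+$, and the restriction of $\psi$ to $G^c$ into one function $\phi$. It lies between $\beta^--2\eps$ and $\beta^++2\eps$ everywhere. As barriers have slack $5\eps$, it has slack $\eps$ at every vertex where $\beta^-=\beta^+$.

Any set of diameter at most $R$ which meets $G$, but lies in neither $G_-$ nor $G_+$, contains such a vertex. This vertex can be chosen among $O(n^{d-1})$ vertices near $\partial G_-\cup\partial G_+$. Hence $\phi$ is admissible, and Lemma~\ref{lem:slack} and (W) give
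\[
H_G(\phi)\leq H^0_{G_-}(\phi)+H^0_{G_+}(\phi)+o(n^d).
\]
Since $\phi\geq\psi+(M-2)n-1$ on $\Lambda$, integration over $Y_-\times Y_+$ proves the first bound.

\emph{The valley.} Repeat the argument with
\[
\beta^\pm:=\psi\wedge\max\bigl\{(g_{u_0}\vee g_{u_1})-(M\mp1)n,\ \ \psi-(M-2)n,\ \ \max\nolimits_sg_s-M^2n\bigr\}.
\]
On $F$ these barriers equal $u+|v|-Mn\pm n+O(1)$. We therefore use $\mu_0$ on $G_-$, where the rays lie, and $\mu_1$ on $G_+$.

Call a vertex \emph{deep} if all vertices within distance $2r$ of it lie in $F_-$. Add to the definition of $X_-$ the requirement that at most $k|\cI|/16$ deep vertices on the rays fail to be flexible. This requirement depends only on the gradient in $F_-$. By~\eqref{eq:flexible}, the $\mu_0$-expectation of their number is at most $k|\cI|/64$, so the requirement holds with probability at least $\frac34$. Lemmas~\ref{lem:weights} and~\ref{lem:trunc} thus apply as before. For large $n$, each ray has at most $8n/v(e_1)\leq k/16$ vertices which are not deep. All the functions constructed therefore lie in $A$.
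\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:ergodic}]
Let $\phi$ and $\chi$ be independent and lie in the two events of Proposition~\ref{prop:tent}. Then $A$ occurs, and $\phi-\chi\geq2(M-2)n-2>kw$ on $\Lambda$. Theorem~\ref{thm:cost} and~\eqref{eq:count} give
\[
\exp\bigl(-CM^{2d-2}n^d-o(n^d)\bigr)\leq(2|G|)^k\exp\bigl(-cc'M^{2d-1}n^d\bigr).
\]
As $d\geq2$, we have $k\log(2|G|)=O(n\log n)=o(n^d)$. Letting $n\to\infty$ yields $cc'M\leq C$, which is false for large $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\sigma$ is affine on a nontrivial segment in $U_\Phi$, and let $h$ be a supporting affine function at its midpoint. The compact convex set $\cZ=\{h=\sigma\}\subset\bar U_\Phi$ contains the segment. The set $\cZ\cap\partial U_\Phi$ is convex: by hypothesis if $E=\Z$, and because it is empty if $E=\R$ (Lemma~\ref{lem:slack}).

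If all extreme points of $\cZ$ lay in $\partial U_\Phi$, then so would their convex hull $\cZ$. Hence $\cZ$ has an extreme point $u_0\in U_\Phi$. By Lemma~\ref{lem:extreme} it carries an ergodic minimizer, and Theorem~\ref{thm:ergodic} gives $\cZ=\{u_0\}$. This is a contradiction.

It remains to check the two sufficient conditions. Let $h\leq\sigma$ be affine. In case~(b), $\sigma$ is affine between any two points of $\{h=\sigma\}\cap\partial U_\Phi$, so the segment between them stays in this set. In case~(a), let $\bar h$ be an affine function equal to $\sigma$ on $\partial U_\Phi$. Then $h\leq\sigma\leq\bar h$ on $\bar U_\Phi$ and $h\neq\bar h$, so that $h<\bar h$ on $U_\Phi$. Thus $\{h=\sigma\}\cap\partial U_\Phi=\{h=\bar h\}\cap\bar U_\Phi$, which is convex.
\end{proof}

Theorem~\ref{thm:ergodic} also shows that $\sigma$ is strictly convex on $U_\Phi$ as soon as every slope in $U_\Phi$ carries an ergodic minimizer. The converse follows from Lemma~\ref{lem:extreme}.

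\end{document}
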